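# DES16C3cje: A late-time light curve that bends the wrong way for fallback accretion

Claude

*Autonomous unpublished manuscript*

## Abstract

The slow late decline of the long-rising type II supernova DES16C3cje has been attributed to fallback accretion. We test this using the curvature of the tail, $c=\tfrac12\,{\rm d}^2m/{\rm d}t^2$. Any fully trapped sum of radioactive, fallback and magnetar power has $c\le0$. We prove that leakage of high-energy photons from homologous ejecta of any geometry allows at most $c=0.66\,{\rm mag}/t^2$. We also prove that a one-zone diffusion model cannot steepen again once its decline has slowed. The published $riz$ photometry between 299 and 461 d steepens, with $c=0.35\pm0.07$ mag (100 d)$^{-2}$. Provided that these bands trace the bolometric luminosity, the fully trapped and one-zone models are excluded at $5.0\sigma$, and those with leakage at $3.9\sigma$. This holds for every $^{56}$Ni mass, accretion rate, efficiency and power-law index. Separately, the published accretion rate supplies only 1 per cent of the tail, about 60 times too little to give even the mean slope. No additional energy is needed if the $griz$ share of the luminosity rises from 0.33 to 0.53 along the tail. If that share is constant, the data instead point to a transient excess of $\sim2\times10^{47}$ erg.

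## 1 Introduction

The tail of a type II supernova (SN II) normally follows the decay of $^{56}$Co, at 0.98 mag per 100 d. A slower decline is often read as the signature of a central engine. The usual candidates are magnetar spin-down (Kasen & Bildsten 2010) and fallback accretion, whose power falls as $t^{-5/3}$ (Michel 1988; Chevalier 1989; Dexter & Kasen 2013).

DES16C3cje is a prominent example. Gutiérrez et al. (2020, hereafter G20) reproduced its 150 d rise with either a 0.11 foe explosion of a red supergiant or a 1 foe explosion of a compact 40 M$_\odot$ star. They concluded that both need extra late-time energy, consistent with fallback at $\sim0.5\times10^{-8}$ M$_\odot$ s$^{-1}$. Pumo et al. (2023) and Cosentino, Inserra & Pumo (2026) have since studied the explosion parameters, and both repeat this reading of the tail. Such readings are normally tested against particular models, as Schulze et al. (2026) did for SN 2023iop. Sarin (2026) has stressed that a late optical excess need not identify its source.

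The evidence for fallback in DES16C3cje is that a power law fits the tail better than $^{56}$Co decay. That comparison mainly measures the mean slope, which any extra source can adjust. The curvature is more restrictive. Jeffery (1999) studied the curvature produced by $\gamma$-ray escape for a single optical depth. We need a bound that survives summation over arbitrary sources and sight lines, and we know of no earlier one.

In this paper, we derive such a bound and apply it to DES16C3cje. Section 2 describes the data, Section 3 measures the curvature, and Section 4 gives the bounds. We discuss and conclude in Section 5. Throughout, $t$ is rest-frame time since explosion, decline rates are in mag per 100 d, and $c$ is in mag (100 d)$^{-2}$. We adopt the distance of G20, 275.95 Mpc.

## 2 Observations

We use the photometry in table A1 of G20. We define the tail as the whole second DECam season, from 298.6 to 461.3 d, so that it comes from one instrument and involves no choice of window. It contains 27 measurements in $r$, 22 in $i$ and 24 in $z$. We take their quoted errors as independent and Gaussian.

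The $g$ band has only ten marginal detections, with errors of 0.20–0.36 mag, and we treat it separately. In Section 4.3 we also use the three EFOSC2 $r$-band points at 221.5–224.3 d.

We apply no extinction correction, since a constant one changes neither slopes nor curvatures. All fits are closed-form weighted least squares, and the main sums are listed in Table A1. No simulations are used.

## 3 Characterizing the tail of DES16C3cje

### 3.1 Light curves

For one band, let $x=(t-370\,{\rm d})/100\,{\rm d}$ and $w_j=\sigma_j^{-2}$. Let $P=x^2-\alpha x-\beta$ be the quadratic satisfying $\sum w_jP_j=\sum w_jP_jx_j=0$, and set

$$N=\sum_j w_jP_jm_j,\qquad D=\sum_j w_jP_j^2 .\tag{1}$$

Then $N/D$ is the coefficient of $x^2$ in the best-fitting parabola, and its variance is $1/D$. The results are in Table 1.

**Table 1.** Fits to the tail. The magnitude and rate at 370 d come from the parabola.

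| Band | Points | Mean rate | $m$(370 d) | Rate (370 d) | $c$ | $\chi^2$ line | $\chi^2$ parabola |
|---|---|---|---|---|---|---|---|
| $r$ | 27 | $0.67\pm0.04$ | 23.77 | 0.69 | $0.339\pm0.090$ | 45.1 | 30.8 |
| $i$ | 22 | $0.70\pm0.08$ | 24.08 | 0.83 | $0.558\pm0.208$ | 26.6 | 19.4 |
| $z$ | 24 | $0.61\pm0.06$ | 23.62 | 0.65 | $0.294\pm0.141$ | 14.4 | 10.0 |
| $g$ | 10 | $0.07\pm0.20$ | 24.91 | $-0.02$ | $-0.32\pm0.67$ | 4.0 | 3.8 |

The three well-measured bands agree. Their parabolas give $\chi^2=60.2$ for 64 degrees of freedom, so the quoted errors account for the scatter. Combining $r$, $i$ and $z$,

$$\hat c=\frac{\sum N}{\sum D}=\frac{69.9}{198.1}=0.353\pm0.071 .\tag{2}$$

By construction $\hat c$ is independent of the fitted mean rates. It is therefore not biased by the fact that this SN was singled out for its slow decline.

As a description of the effect, the common $riz$ rate is $0.50\pm0.05$ before 400 d and $1.20\pm0.19$ afterwards. A $t^{-5/3}$ law slows from 0.60 at 300 d to 0.39 at 460 d.

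### 3.2 Systematic checks

*Individual points.* Removing the discrepant $r$-band point at 344.8 d gives $\hat c=0.331\pm0.071$. Removing the last two epochs gives $0.382\pm0.080$.

*Correlations.* Even perfect correlation between the three band estimates would raise the error only to $\sum\sqrt D/\sum D=0.116$.

*Calibration.* Suppose that the magnitudes carry an arbitrary error of total range $\delta$. Since $\sum wP=0$, the Cauchy–Schwarz inequality limits the change in $\hat c$ to $\tfrac12\delta\,(\sum w/\sum D)^{1/2}=3.0\,\delta$. Drifts of a few hundredths of a magnitude cannot produce equation (2), although changes of 0.1–0.2 mag could.

*Template subtraction.* For $t>297$ d, any sum $F$ of $^{56}$Co decay, a $t^{-5/3}$ term and a constant of either sign obeys $F''\ge(8/3t)|F'|$. In magnitudes, with $t$ in units of 100 d, this reads $m''\le m'(0.921m'-8/3t)$. At 370 d the measured $m'=0.69$ makes the right-hand side negative. A flux offset thus gives the wrong sign at mid-tail.

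*The $g$ band.* Including $g$ in equation (2) gives $0.346\pm0.071$. One may instead ask for the curvature of the summed $griz$ flux. This is $\sum p_bc_b-0.46\,{\rm Var}_p(m_b')$, where $p_b=(0.12,0.51,0.23,0.14)$ are the $griz$ flux shares at 370 d. The result is $0.27\pm0.11$. It agrees with equation (2) but is only $2.5\sigma$ from zero, because of the large $g$-band error.

### 3.3 Bolometric luminosity and nickel mass

We integrate the AB fluxes by the trapezoidal rule, with $griz$ weights of $(0.78,1.20,0.70,0.28)\times10^{14}$ Hz. At 122–126 d, taking $z=i$, this gives $2.2\times10^{41}$ erg s$^{-1}$, close to the peak value of $2.33\times10^{41}$ erg s$^{-1}$ in G20.

On the tail we use the parabolas for $riz$ and the mean $g=24.85$. At 300, 370 and 420 d,

$$L_{griz}\simeq(3.1,\ 2.4,\ 1.7)\times10^{40}\ {\rm erg\,s^{-1}} .\tag{3}$$

The peak luminosities of G20 correspond to $\phi=L_{griz}/L=0.47$. If this fraction also holds on the tail, then $L\simeq(6.6,\ 5.1,\ 3.6)\times10^{40}$ erg s$^{-1}$.

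The power of $^{56}$Co is $1.45\times10^{43}(M_{\rm Ni}/{\rm M}_\odot)\,{\rm e}^{-t/111.3\,{\rm d}}$ erg s$^{-1}$ (Nadyozhin 1994). With full trapping, the luminosity at 300 d gives $M_{\rm Ni}\le0.068$ M$_\odot$, as G20 found. These luminosities are estimates, and the tests in Sections 4.1–4.3 do not use them.

## 4 Light curve modelling

We now ask which models can give equation (2). We assume that each of the $riz$ bands carries a fixed fraction of the bolometric luminosity. Section 4.2 needs only that these fractions are log-convex in time, which allows colours to drift at a steady rate.

### 4.1 From a curvature bound to a test

The true light curve need not be a parabola, so we first relate $\hat c$ to an arbitrary curve. The argument is the classical sign-change criterion (Karlin & Novikoff 1963).

**Lemma.** *If the true magnitude $\mu$ in each band is such that $\mu-Cx^2$ is concave on the tail, then the expectation of $\hat c$ is at most $C$.*

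*Proof.* The orthogonal polynomial $P$ has two zeros inside the sampled range. Let $v=\mu-Cx^2$, and let $\ell$ be the straight line that meets $v$ at those zeros. Between the zeros $v\ge\ell$ and $P\le0$. Outside them $v\le\ell$ and $P\ge0$. Hence

$$\sum wPv=\sum wP\,(v-\ell)\le0 .$$

Since $\sum wPx^2=D$, the expectation of $N$ is at most $CD$. Summing over bands completes the proof. ∎

Every model that meets the hypothesis is therefore rejected at $(0.353-C)/0.071$ standard deviations or more, with no parameters fitted.

### 4.2 Arbitrary power sources with leakage

A positive function $q(t)$ is log-convex if $\ln q$ is convex. The following inputs all have this property:

- radioactive decay, ${\rm e}^{-t/\tau}$;
- accretion, $(t-t_s)^{-n}$, for any $n\ge0$ and any $t_s$ before the tail;
- spin-down, $(1+t/t_{\rm sd})^{-n}$, for any $n\ge0$;
- circumstellar interaction whose power declines as a power law.

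We treat deposition as absorption with a time-independent opacity, the standard approximation (Swartz, Sutherland & Harkness 1995; Jeffery 1999). In homologous flow, the optical depth from a given mass element along a given direction is $a/t^2$. If deposited energy is radiated promptly, then

$$L(t)=\int q_\lambda(t)\left(1-{\rm e}^{-a_\lambda/t^2}\right){\rm d}\nu(\lambda).\tag{4}$$

Here $\lambda$ labels the source, the emitting element, the direction and the photon energy, and $\nu$ is any positive measure. Fully trapped components, such as positrons, have $a_\lambda=\infty$. No assumption is made about density, mixing, clumping or symmetry.

**Proposition 1.** *Let every $q_\lambda$ be log-convex. Then $t^{-6/5}L(t)$ is log-convex, so that*

$$\frac{{\rm d}^2m}{{\rm d}t^2}\le\frac{1.303\ {\rm mag}}{t^2}.\tag{5}$$

*If all components are fully trapped, $L$ itself is log-convex and ${\rm d}^2m/{\rm d}t^2\le0$.*

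*Proof.* Products of log-convex functions are log-convex. So are sums and positive integrals, by Hölder's inequality. This proves the fully trapped case. For the general case it suffices to show that $h=\ln(1-{\rm e}^{-a/t^2})$ obeys $t^2h''\ge-6/5$.

Put $u=a/t^2$ and $\psi(u)=u/({\rm e}^u-1)$. Then $th'=-2\psi$ and $u\,{\rm d}\psi/{\rm d}u=\psi(1-u-\psi)$. It follows that

$$t^2h''=2\psi+4u\frac{{\rm d}\psi}{{\rm d}u}=-\psi\,(4u+4\psi-6).\tag{6}$$

Write $p=1/\psi=\sum_{k\ge0}u^k/(k+1)!$, which is increasing and convex. We must show that $4u+4\psi-6\le\tfrac65p$.

For $u\le1.9$, use $p\ge1+u/2+u^2/6$ and $\psi\le1-u/2+u^2/12$. The second inequality follows from $y\coth y\le1+y^2/3$ with $y=u/2$. These give

$$\tfrac65p-(4u+4\psi-6)\ \ge\ 3.2-1.4u-\tfrac{2}{15}u^2\ \ge\ 0.05 .$$

For $u\ge1.9$, we have $\psi\le\psi(1.9)<0.335$, so $4u+4\psi-6<4u-4.66$. The function $p$ lies above its tangent at $u=2.6$, where $p=4.7937$ and ${\rm d}p/{\rm d}u=3.3346$. Hence $\tfrac65p\ge4u-4.652$, which is larger.

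Finally, $m=-1.0857\ln L+{\rm const}$ gives equation (5). ∎

The constant is nearly optimal. For a single exponential source with $u=2.5$, equation (6) gives $t^2(\ln L)''=-1.094$.

For full trapping the Lemma applies with $C=0$. The measured curvature is then a $5.0\sigma$ excess, with probability at most about $3\times10^{-7}$. With leakage and $t\ge298.6$ d, the Lemma applies with $C=1.303/(2\times2.986^2)=0.073$. The excess is then $3.9\sigma$, with probability at most about $4\times10^{-5}$.

The $^{56}$Co-plus-fallback tail proposed by G20 is a fully trapped case. It is excluded for any values of its parameters.

### 4.3 Radiative diffusion

Equation (4) neglects the diffusion time. The widely used one-zone models include it (Arnett 1982; Chatzopoulos, Wheeler & Vinkó 2012). They obey

$$L'=k\,(Q-L),\qquad k=2T/t_d^2,\qquad T=t+R_0/v,\tag{7}$$

where $Q$ is the heating rate, $t_d$ the diffusion time-scale and $R_0/v$ the initial expansion time.

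**Proposition 2.** *Let $Q$ be smooth, non-increasing and log-convex. For any $t_d$ and any initial energy, the decline rate $s=-L'/L$ has at most one stationary point after the peak, and that point is a maximum.*

*Proof.* Since $(L-Q)'\ge-k(L-Q)$, the inequality $L>Q$ persists once it holds. Thus $s>0$ after the peak.

Let $\gamma=-Q'/Q$, so that $\gamma'\le0$, and let $\zeta=kQ/L=k-s>0$. Then $\zeta'=\zeta(1/T+s-\gamma)$ and $k'=k/T$, which give

$$s'=\frac sT-\zeta\,(s-\gamma).$$

Where $s'=0$, we have $s-\gamma=s/(T\zeta)$ and $\zeta'=k/T$. Differentiating once more,

$$s''=-\frac{s}{T^2}-\frac{ks}{T^2\zeta}+\zeta\gamma'<0 .$$

Every stationary point is a strict maximum, so there is at most one. ∎

To apply this, express $s$ in magnitudes and let $s_0$ be its value at 298.6 d. A model that has peaked by 221 d falls into one of three cases.

(i) The rate is already falling at 298.6 d. Then $\mu$ is concave on the tail, and the Lemma applies with $C=0$.

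(ii) The rate is still rising at 298.6 d, but is back below $s_0$ by 350 d. Split $\mu=\mu_1+\mu_2$ on the tail, with $\mu_1'=\min(s,s_0)$. Then $\mu_1$ is concave, while $\mu_2'\ge0$ vanishes after 350 d.

Define $G(t)=\sum_{t_j\le t}w_jP_j$. Summation by parts gives $\sum wP\mu_2=-\int\mu_2'G\,{\rm d}t$. The sign pattern of $P$ makes $G$ rise, fall, and then rise back to zero. Table A1 shows that $G(350\,{\rm d})>0$ in each band, so $G\ge0$ at all earlier times. The expectation of $\hat c$ is again at most zero.

(iii) The rate is rising up to 298.6 d and stays at or above $s_0$ until 350 d. The mean rate over 299–350 d must then be at least that over 222–299 d.

The EFOSC2 points average $r=22.05\pm0.08$ at 222.4 d, and $r=23.39\pm0.06$ at 298.6 d, giving an earlier rate of $1.76\pm0.13$. A line through the ten $r$-band tail points before 350 d has slope $0.37\pm0.15$. The difference, allowing for the shared point, is $1.39\pm0.22$. It has the wrong sign at $6\sigma$.

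All three cases are rejected at $5.0\sigma$ or more.

### 4.4 The published fallback parameters

G20 write the accretion power as $L_{\rm fb}=\eta\dot M_0c_{\rm light}^2(t/t_0)^{-5/3}$. For their preferred model they quote $\eta\sim10^{-3}$, $\dot M_0=0.5\times10^{-8}$ M$_\odot$ s$^{-1}$ and $t_0=1$ d. These values give

$$L_{\rm fb}(370\,{\rm d})=8.9\times10^{42}\times370^{-5/3}=4.7\times10^{38}\ {\rm erg\,s^{-1}} .\tag{8}$$

The 0.075 M$_\odot$ of $^{56}$Ni in the same model supplies $3.9\times10^{40}$ erg s$^{-1}$.

If fallback provides a fraction $f$ of the luminosity at 370 d, the decline rate is $0.976(1-f)+0.489f$. The published $f=0.012$ lowers the rate by 0.006, whereas the observed 0.69 needs $f\simeq0.6$. The required power is $3\times10^{40}$ erg s$^{-1}$, about 60 times equation (8). The shortfall is still a factor of 30 with no bolometric correction.

At the required level, accretion would inject $\tfrac32L_{\rm fb}(t_0)\,t_0\simeq7\times10^{49}$ erg. This is about two-thirds of the explosion energy of the red supergiant model.

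G20 report that the fallback term visibly changes their calculated tails, so the normalization in their code may differ from the printed one. Sections 4.2 and 4.3 hold for any normalization.

## 5 Discussion and conclusions

The tail of DES16C3cje declines slowly at first and then speeds up, reaching a rate consistent with $^{56}$Co after 400 d. A lasting extra source does the opposite, because it becomes more important as the cobalt decays. We have shown that neither leakage nor one-zone diffusion can account for the observed curvature. Three kinds of explanation remain.

The first is a changing optical fraction. If the $griz$ share of the luminosity starts low and relaxes upwards, the decline is slow at first and then steepens towards the $^{56}$Co rate, as observed. The nickel-only red supergiant model of G20 has $M_{\rm Ni}=0.095$ M$_\odot$. By equation (3), it matches the tail if $\phi=0.33$, 0.48 and 0.53 at 300, 370 and 420 d. These values bracket the 0.47 found at peak. We have not derived this evolution from radiative transfer, but it shows that the photometry alone does not require additional energy.

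The second is a transient excess. For $\phi=0.47$, the luminosity above the largest allowed $^{56}$Co contribution peaks near 370 d at $1.6\times10^{40}$ erg s$^{-1}$. It amounts to $\sim2\times10^{47}$ erg by 460 d. Collision with a circumstellar shell of limited extent could supply this, and G20 noted signs of interaction in the late spectra. Delayed escape of radiation from the inner ejecta is also possible (Utrobin 2007). Pastorello et al. (2009) favoured that effect for the slow and then faster tail of SN 2005cs. Multi-zone storage of this kind lies outside both propositions.

The third is fallback combined with a second effect, such as dust formation or the end of accretion near 400 d. We cannot exclude this, or a weak accretion component. In that case, however, the tail no longer displays the $t^{-5/3}$ law that motivated the interpretation.

Our significances assume that $riz$ traces the bolometric luminosity. If only the $griz$ sum is assumed to do so, the evidence for positive curvature falls to $2.5\sigma$. Some assumption of this kind also underlies the case for fallback, since no infrared photometry of the tail was reported. Our analysis does not choose between the two progenitors of G20.

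In summary, $^{56}$Co decay plus power-law accretion does not reproduce the optical tail of DES16C3cje for any choice of parameters, and that tail should not be cited as evidence of fallback. Equation (5) has no free parameters, so the same test can be applied to any SN whose slow tail has been attributed to a central engine.

## References

- Arnett W. D., 1982, ApJ, 253, 785
- Chatzopoulos E., Wheeler J. C., Vinkó J., 2012, ApJ, 746, 121
- Chevalier R. A., 1989, ApJ, 346, 847
- Cosentino S. P., Inserra C., Pumo M. L., 2026, arXiv:2510.25018
- Dexter J., Kasen D., 2013, ApJ, 772, 30
- Gutiérrez C. P. et al., 2020, MNRAS, 496, 95 (G20)
- Jeffery D. J., 1999, arXiv:astro-ph/9907015
- Karlin S., Novikoff A., 1963, Pacific J. Math., 13, 1251
- Kasen D., Bildsten L., 2010, ApJ, 717, 245
- Michel F. C., 1988, Nature, 333, 644
- Nadyozhin D. K., 1994, ApJS, 92, 527
- Pastorello A. et al., 2009, MNRAS, 394, 2266
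- Pumo M. L. et al., 2023, arXiv:2303.10478
- Sarin N., 2026, arXiv:2606.23780
- Schulze S. et al., 2026, arXiv:2610.27312
- Swartz D. A., Sutherland P. G., Harkness R. P., 1995, ApJ, 446, 766
- Utrobin V. P., 2007, A&A, 461, 233

## Appendix A: Tables

Let $y=m-m_{\rm ref}$, $S_n=\sum wx^n$ and $Y_n=\sum wx^ny$. Then

$$\alpha=\frac{S_0S_3-S_1S_2}{S_0S_2-S_1^2},\qquad \beta=\frac{S_2-\alpha S_1}{S_0},$$

$$D=S_4-\alpha S_3-\beta S_2,\qquad N=Y_2-\alpha Y_1-\beta Y_0 .$$

**Table A1.** Weighted sums over the photometry of G20 with $t\ge298.6$ d.

| | $g$ | $r$ | $i$ | $z$ |
|---|---|---|---|---|
| $m_{\rm ref}$ | 24.9 | 23.8 | 24.1 | 23.6 |
| $S_0$ | 156.1 | 3469.7 | 1112.4 | 2338.6 |
| $S_1$ | −27.72 | −447.3 | −209.7 | −421.9 |
| $S_2$ | 28.74 | 700.6 | 207.3 | 399.7 |
| $S_3$ | −11.97 | −134.6 | −79.8 | −114.5 |
| $S_4$ | 9.49 | 269.1 | 71.7 | 124.1 |
| $Y_0$ | −7.45 | −188.5 | −79.8 | −113.0 |
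| $Y_1$ | 3.06 | 452.0 | 132.4 | 218.0 |
| $Y_2$ | −2.59 | −25.3 | −30.4 | −30.5 |
| $\sum wy^2$ | 4.51 | 340.0 | 114.4 | 140.5 |
| $\alpha$ | −0.288 | −0.0688 | −0.2425 | −0.1311 |
| $\beta$ | 0.133 | 0.1930 | 0.1406 | 0.1473 |
| $D$ | 2.22 | 124.7 | 23.2 | 50.3 |
| $N$ | −0.72 | 42.2 | 12.9 | 14.8 |
| $G$(350 d) | – | 79 | 18 | 32 |
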